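\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=cyan]{hyperref}
\allowdisplaybreaks

\let\pa\partial
\let\na\nabla
\let\eps\varepsilon
\newcommand{\R}{{\mathbb R}}
\newcommand{\diver}{\operatorname{div}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A short proof of weak--strong uniqueness]{A short proof of weak--strong uniqueness \\ for a Poisson--Nernst--Planck--Fermi system}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The weak--strong uniqueness theorem of J\"ungel and Massimini for a Poisson--Nernst--Planck--Fermi system with mixed boundary conditions is given a short, self-contained proof. The two solutions are compared through a relative Boltzmann entropy in which the ion concentrations, but not the solvent concentration, are shifted by an explicit constant. Coercivity then follows by expanding a square. No extended diffusion matrix, subspace projection, or free energy inequality is needed. The argument also gives Lipschitz stability in $L^2$, and it allows the ion concentrations of the strong solution to vanish.
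\end{abstract}

\maketitle

\section{Introduction}

Ions in a narrow channel compete for space with each other and with the solvent. The Poisson--Nernst--Planck--Fermi system accounts for this effect through a cross-diffusion term that becomes singular when the solvent is depleted. The central result of J\"ungel and Massimini \cite{JuMa24} is that a weak and a strong solution to this system with the same data coincide. In this note, we derive that result from a chain rule and one elementary inequality for vectors.

\subsection{The model setting}

Let $u=(u_1,\ldots,u_n)$ be the ion concentrations, $u_0=1-\sum_{i=1}^n u_i$ the solvent concentration, and $\Phi$ the correlated electric potential. The equations in $\Omega_T=\Omega\times(0,T)$ are
\begin{align}
  & \pa_t u_i+\diver J_i=r_i(u),\quad
  J_i=-D_i(\na u_i-u_i\na\log u_0+z_iu_i\na\Phi), \label{1.mass} \\
  & \lambda^2(\ell^2\Delta-1)\Delta\Phi=\sum_{j=1}^n z_ju_j+f(x), \label{1.pf}
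\end{align}
where $i=1,\ldots,n$. The initial value $u(0)$ is prescribed, and the boundary conditions read
\begin{align}
  & J_i\cdot\nu=0\ \mbox{ on }\Gamma_N,\quad u_i=u_i^D\ \mbox{ on }\Gamma_D,
  \label{1.bcu} \\
  & \na\Phi\cdot\nu=\na\Delta\Phi\cdot\nu=0\ \mbox{ on }\Gamma_N,\quad
  \Phi=\Phi^D,\ \Delta\Phi=0\ \mbox{ on }\Gamma_D, \label{1.bcphi}
\end{align}
with the outer unit normal $\nu$. Here $D_i$, $z_i$, and $r_i$ denote the diffusivity, valence, and reaction rate of the $i$th species, $\lambda$ and $\ell$ are the Debye and correlation lengths, and $f$ is a fixed charge density. The term containing $\log u_0$ goes back to Bikerman \cite{Bik42}. For the fourth-order equation \eqref{1.pf} and the physical background, see \cite{BSK11,JuMa24,LiEi20}.

\subsection{Entropy structure}

In the absence of field and reactions, the Boltzmann entropy density $\sum_{i=0}^n u_i\log u_i$ has the dissipation rate $\sum_{i=1}^n D_iu_i|\na\log(u_i/u_0)|^2$. Since $\sum_{i=0}^n u_i=1$ and $\sum_{i=0}^n u_i\na\log u_i=0$, expanding the square formally gives
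\begin{equation}\label{1.square}
  \sum_{i=1}^n u_i|\na\log u_i-\na\log u_0|^2
  =\sum_{i=0}^n u_i|\na\log u_i|^2+|\na\log u_0|^2.
\end{equation}
This computation provides the a priori bounds in \cite[Sec.~2.2]{JuMa24}. We apply it to the difference of two solutions.

The last term in \eqref{1.square} carries no degenerate weight, which leaves room to modify the entropy of the ions. We set
\begin{equation}\label{1.U}
  D_*=\min_{1\le i\le n}D_i,\quad
  \delta=\frac{D_*}{D_*+\sum_{i=1}^n D_i},\quad
  U_0=u_0,\quad U_i=u_i+\delta\quad(i=1,\ldots,n).
\end{equation}
Marking the quantities that belong to a second solution by a bar, we define the relative entropy
\begin{equation}\label{1.E}
  E(t)=\sum_{i=0}^n\int_\Omega\eta(U_i(t)|\bar U_i(t))dx,\quad\mbox{where }
  \eta(a|b)=a\log\frac{a}{b}-a+b
\end{equation}
and $0\log0=0$. The number $\delta\in(0,1)$ stays fixed throughout.

\subsection{Main result}

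Our hypotheses are contained in those of \cite{JuMa24}:
\begin{itemize}
\item[(H1)] Domain: $\Omega\subset\R^d$ ($d\ge1$) is a bounded Lipschitz domain. Its boundary is the disjoint union of a relatively open set $\Gamma_N$ and a set $\Gamma_D$ of positive surface measure.
\item[(H2)] Data: $T,\lambda,\ell,D_i>0$, $z_i\in\R$, $f\in L^2(\Omega)$, $u_i^D\in H^1(\Omega)$, and $\Phi^D\in H^2(\Omega)$.
\end{itemize}
We use the spaces
\begin{align*}
  H_D^1(\Omega)&=\{\phi\in H^1(\Omega):\phi=0\mbox{ on }\Gamma_D\}, \\
  H^2_{D,N}(\Omega)&=\{\theta\in H^2(\Omega)\cap H_D^1(\Omega):
  \na\theta\cdot\nu=0\mbox{ on }\Gamma_N\}, \\
  W(0,T)&=L^2(0,T;H^1(\Omega))\cap H^1(0,T;H_D^1(\Omega)')
  \cap C^0([0,T];L^2(\Omega)).
\end{align*}
A pair $(u,\Phi)$ is a {\em weak solution} to \eqref{1.mass}--\eqref{1.bcphi} if $u_1,\ldots,u_n\ge0$ and $u_0>0$ a.e.\ in $\Omega_T$,
$$
  u_i\in W(0,T),\quad \log u_0\in L^2(0,T;H^1(\Omega)),\quad
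  \Phi\in L^2(0,T;H^2(\Omega)),
$$
the boundary conditions for $u_i$, $\Phi$, and $\na\Phi\cdot\nu$ hold in the sense of traces, and
\begin{align}
  \int_0^T\langle\pa_t u_i,\phi\rangle dt
  &=\int_0^T\int_\Omega\big(J_i\cdot\na\phi+r_i(u)\phi\big)dxdt, \label{1.weak1} \\
  \lambda^2\int_0^T\int_\Omega(\ell^2\Delta\Phi\Delta\theta
  +\na\Phi\cdot\na\theta)dxdt
  &=\int_0^T\int_\Omega\bigg(\sum_{j=1}^n z_ju_j+f\bigg)\theta dxdt \label{1.weak2}
\end{align}
for $i=1,\ldots,n$ and all $\phi\in L^2(0,T;H_D^1(\Omega))$, $\theta\in L^2(0,T;H^2_{D,N}(\Omega))$. This class includes the weak solutions of \cite[Theorem 1]{JuMa24}, where existence is treated. A weak solution $(\bar u,\bar\Phi)$ is called {\em strong} if, for some constant $c>0$,
\begin{equation}\label{1.strong}
  \bar u_0\ge c\ \mbox{ in }\Omega_T,\qquad
  \na\bar u_1,\ldots,\na\bar u_n,\ \na\bar\Phi\in L^\infty(\Omega_T;\R^d).
\end{equation}

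Strong solutions in \cite{JuMa24} have bounded gradients and satisfy $\bar u_i\ge c$. This lower bound is printed there for $i=1,\ldots,n$, but it is used for $i=0$ as well. Indeed, the constants in Steps 2 and 4 of \cite[Sec.~3]{JuMa24} involve the $L^\infty(\Omega_T)$ norms of $\na\log\bar u_0$ and of the quotients $\bar u_i/\bar u_0$, whose sum over $i=1,\ldots,n$ equals $1/\bar u_0-1$. We therefore read that definition with $i=0,\ldots,n$, and \eqref{1.strong} keeps only one of these $n+1$ lower bounds. Neither proof treats a reference solution with $\inf\bar u_0=0$.

\begin{theorem}[Weak--strong uniqueness]\label{thm.wsu}
Assume (H1)--(H2) and $r_1=\cdots=r_n=0$. For every strong solution $(\bar u,\bar\Phi)$ to \eqref{1.mass}--\eqref{1.bcphi}, there is a constant $C>0$ such that every weak solution $(u,\Phi)$ satisfies
$$
  \|(u-\bar u)(t)\|_{L^2(\Omega)}+\|(\Phi-\bar\Phi)(t)\|_{H^1(\Omega)}
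  \le C\|(u-\bar u)(0)\|_{L^2(\Omega)}\quad\mbox{for a.e. }t\in(0,T).
$$
In particular, $u(0)=\bar u(0)$ implies that $u=\bar u$ and $\Phi=\bar\Phi$ a.e.\ in $\Omega_T$.
\end{theorem}

This contains \cite[Theorem 2]{JuMa24}. The boundary data need not be in thermal equilibrium, as already observed in \cite{JuMa24}. For the weak solution, we use neither a free energy inequality nor the regularity $\sqrt{u_i}\in L^2(0,T;H^1(\Omega))$. Arbitrary Lipschitz continuous reaction rates can be added; see Remark \ref{rem.reac}.

Like the earlier proofs, ours is an instance of the relative entropy method \cite{Daf79,Fis17}. The proof in \cite{JuMa24} starts from the free energy inequality and rewrites the system with two $(n+1)\times(n+1)$ matrices. As for Maxwell--Stefan systems \cite{HJT22}, a rescaled diffusion matrix is shown to be coercive on a subspace depending on $u$. The error terms are then projected onto this subspace and its complement and estimated one by one. Heitzinger and J\"ungel \cite{HeJu25} extended this technique to a class of volume-filling systems, and they revisit the ion-channel model in their Section 5.

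The idea that a fixed regularization of the entropy can preserve coercivity is due to Braukhoff, Raithel, and Zamponi \cite{BRZ22}. Geltner, Heitzinger, and J\"ungel \cite{GHJ26} used the resulting ``glued'' entropy to prove weak--strong uniqueness without positivity assumptions. Their theorems require a bounded Lipschitz continuous diffusion matrix, so they do not cover \eqref{1.mass}, whose cross-diffusion coefficients are $D_iu_i/u_0$. The shift \eqref{1.U} is an explicit variant of their idea that leaves the singular solvent term untouched.

Three observations make our proof short. First, after the shift, all the vectors $X_i=\na\log(U_i/\bar U_i)$ are square integrable, so that $E$ can be differentiated directly from the weak formulation. Second, the electric energy can be left out of $E$, since the potential only contributes a lower-order term. Third, the expansion \eqref{1.square} controls all the $X_i$ without weights (Lemma \ref{lem.coerc}). Thus, a single application of Young's inequality absorbs all error terms, regardless of their structure.

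Section \ref{sec.wsu} contains the complete proof of Theorem \ref{thm.wsu}. Two extensions are recorded in Section \ref{sec.rem}.

\section{Proof of Theorem \ref{thm.wsu}}\label{sec.wsu}

For $i=0,\ldots,n$, we abbreviate
$$
  v_i=u_i-\bar u_i=U_i-\bar U_i,\quad \rho_i=\frac{U_i}{\bar U_i},\quad
  X_i=\na\log\rho_i,\quad \psi=\Phi-\bar\Phi,
$$
and we write $|v|^2=\sum_{i=0}^n v_i^2$ and $|X|^2=\sum_{i=0}^n|X_i|^2$. With $J_0=-\sum_{i=1}^n J_i$ and $r_0=-\sum_{i=1}^n r_i$, equation \eqref{1.weak1} also holds for $i=0$. The letter $C$ denotes constants that may depend on the data and the strong solution but not on $(u,\Phi)$. Condition \eqref{1.strong} yields, for $i=0,\ldots,n$,
\begin{equation}\label{2.bounds}
  \frac{1}{\bar U_i}+|\na\log\bar U_i|+|\na\bar\Phi|+|\bar J_i|\le C,
  \qquad |\rho_i-1|\le C|v|.
\end{equation}

{\em Step 1: Estimation of the potential.}
We subtract the two equations \eqref{1.weak2} and choose $\theta=\psi\mathbf{1}_I$ with an arbitrary time interval $I$. Dropping the nonnegative term containing $\ell^2$, we obtain $\lambda^2\|\na\psi\|_{L^2(\Omega)}^2\le\int_\Omega\sum_{i=1}^n z_iv_i\psi dx$ for a.e.\ $t$. By the Poincar\'e inequality in $H_D^1(\Omega)$,
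\begin{equation}\label{2.psi}
  \|\psi(t)\|_{H^1(\Omega)}\le C\|v(t)\|_{L^2(\Omega)}
  \quad\mbox{for a.e. }t\in(0,T).
\end{equation}

{\em Step 2: Evolution of the relative entropy.}
The following chain rule is of a standard type. We prove it because the solvent concentration of the weak solution need not be bounded away from zero.

\begin{lemma}[Chain rule]\label{lem.chain}
Let $a,b\in W(0,T)\cap L^\infty(\Omega_T)$ have the same trace on $\Gamma_D$. Assume that $a>0$ and $b\ge\kappa$ a.e.\ for some $\kappa>0$, and that $\log a\in L^2(0,T;H^1(\Omega))$. Then $\log(a/b)$ and $a/b-1$ belong to $L^2(0,T;H_D^1(\Omega))$, and for $0<t<T$,
\begin{equation}\label{2.chain}
  \int_\Omega\eta(a|b)dx\bigg|_0^t
  =\int_0^t\bigg(\Big\langle\pa_t a,\log\frac ab\Big\rangle
  -\Big\langle\pa_t b,\frac ab-1\Big\rangle\bigg)ds.
\end{equation}
\end{lemma}

\begin{proof}
Suppose first that $a$ and $b$ take values in a compact interval $K\subset(0,\infty)$. For $0<h<T-t$, the time averages $a_h(s)=h^{-1}\int_s^{s+h}a(\sigma)d\sigma$ and $b_h$ belong to $C^1([0,t];L^2(\Omega))$, take values in $K$, and agree on $\Gamma_D$. They satisfy \eqref{2.chain} by the classical chain rule, and they converge to $a$ and $b$ in $W(0,t)$ as $h\to0$. The functions $\log(a/b)$ and $a/b-1$ are smooth on $K^2$ and vanish on the diagonal. Hence, their compositions with $(a_h,b_h)$ converge in $L^2(0,t;H_D^1(\Omega))$, and \eqref{2.chain} passes to the limit.

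In the general case, we apply this result to $a+\eps$ and $b+\eps$ with $0<\eps\le1$. Since
$$
  |\log(a+\eps)|\le|\log a|+\log2,\qquad
  \na\log(a+\eps)=\frac{a}{a+\eps}\na\log a,
$$
and $b\ge\kappa$, both test functions converge in $L^2(0,T;H_D^1(\Omega))$ as $\eps\to0$ by dominated convergence. The left-hand side of \eqref{2.chain} converges because $\eta$ is uniformly continuous on bounded subsets of $[0,\infty)\times[\kappa,\infty)$.
\end{proof}

The lemma applies to $(a,b)=(U_i,\bar U_i)$ for every $i=0,\ldots,n$. In particular, $|X|\in L^2(\Omega_T)$. We sum \eqref{2.chain} over $i$, insert \eqref{1.weak1} for both solutions, and use $\na\rho_i=\rho_iX_i$:
\begin{align}
  E(t)-E(0)&=\int_0^t\int_\Omega\sum_{i=0}^n(J_i-\rho_i\bar J_i)\cdot X_i\,dxds
  \label{2.dE} \\
  &\le\int_0^t\int_\Omega\bigg(\sum_{i=1}^n(J_i-\bar J_i)\cdot(X_i-X_0)
  +C|v||X|\bigg)dxds. \nonumber
\end{align}
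The inequality follows from $|(\rho_i-1)\bar J_i|\le C|v|$ and the definition of $J_0$ and $\bar J_0$.

{\em Step 3: The flux differences.}
By the definition of $X_i$,
\begin{equation}\label{2.nav}
  \na v_i=U_iX_i+v_i\na\log\bar U_i,\quad i=0,\ldots,n.
\end{equation}
Since $\sum_{i=0}^n v_i=0$, summing these identities and using \eqref{2.bounds} gives
\begin{equation}\label{2.mean}
  \bigg|\sum_{i=0}^n U_iX_i\bigg|\le C|v|.
\end{equation}
(Without the shift, this observation is also used in \cite{JuMa24}.) Inserting \eqref{2.nav} into the difference of the fluxes, we find for $i=1,\ldots,n$ that
\begin{equation}\label{2.flux}
  J_i-\bar J_i=-D_i(U_iX_i-u_iX_0+R_i),\quad
  R_i=v_i\na\bigg(\log\frac{\bar U_i}{\bar U_0}+z_i\bar\Phi\bigg)+z_iu_i\na\psi,
\end{equation}
and \eqref{2.bounds} shows that $|R_i|\le C(|v|+|\na\psi|)$. The leading part is handled by the next lemma.

\begin{lemma}[Coercivity]\label{lem.coerc}
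Let $u_0,\ldots,u_n\ge0$ have sum one, and let $D_*$, $\delta$, $U_i$ be given by \eqref{1.U}. Then, for all $X_0,\ldots,X_n\in\R^d$,
$$
  Q:=\sum_{i=1}^n D_i(U_iX_i-u_iX_0)\cdot(X_i-X_0)
  \ge\frac{\delta D_*}{2}|X|^2-D_*X_0\cdot\sum_{i=0}^n U_iX_i.
$$
\end{lemma}

\begin{proof}
For $i\ge1$, we have $U_iX_i-u_iX_0=U_i(X_i-X_0)+\delta X_0$ and, because of $\delta\le U_i$,
$$
  2\delta X_0\cdot(X_i-X_0)\ge-U_i|X_i-X_0|^2-\delta|X_0|^2.
$$
Adding the vanishing term with index $i=0$, we infer that
$$
  2Q\ge D_*\sum_{i=0}^n U_i|X_i-X_0|^2-\delta|X_0|^2\sum_{i=1}^n D_i.
$$
Now we expand the square and use $U_i\ge\delta$ for $i\ge1$ as well as $\sum_{i=0}^n U_i\ge1$:
$$
  \sum_{i=0}^n U_i|X_i-X_0|^2
  \ge\delta\sum_{i=1}^n|X_i|^2+|X_0|^2-2X_0\cdot\sum_{i=0}^n U_iX_i.
$$
The claim follows, since $D_*-\delta\sum_{i=1}^n D_i=\delta D_*$ by the choice of $\delta$.
\end{proof}

{\em Step 4: End of the proof.}
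We insert \eqref{2.flux} into \eqref{2.dE} and apply Lemma \ref{lem.coerc} together with \eqref{2.mean}. Then Young's inequality and \eqref{2.psi} give
\begin{align}
  E(t)-E(0)&\le\int_0^t\int_\Omega\bigg(-\frac{\delta D_*}{2}|X|^2
  +C(|v|+|\na\psi|)|X|\bigg)dxds \label{2.final} \\
  &\le-\frac{\delta D_*}{4}\int_0^t\|X\|_{L^2(\Omega)}^2ds
  +C\int_0^t\|v\|_{L^2(\Omega)}^2ds. \nonumber
\end{align}
For $0\le a\le2$ and $0<b\le2$, we have $(a-b)^2/4\le\eta(a|b)\le(a-b)^2/b$. The lower bound is Taylor's formula with $\pa_a^2\eta=1/a\ge1/2$, and the upper bound follows from $\log y\le y-1$. In view of \eqref{2.bounds}, this means that $\frac14\|v\|_{L^2(\Omega)}^2\le E\le C\|v\|_{L^2(\Omega)}^2$. Therefore,
$$
  \|v(t)\|_{L^2(\Omega)}^2\le C\|v(0)\|_{L^2(\Omega)}^2
  +C\int_0^t\|v\|_{L^2(\Omega)}^2ds.
$$
Since $|u-\bar u|\le|v|\le\sqrt{n+1}\,|u-\bar u|$, the theorem follows from Gronwall's lemma and \eqref{2.psi}.\qed

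\section{Remarks on extensions of the theorem}\label{sec.rem}

\begin{remark}[Reaction terms]\label{rem.reac}\rm
Theorem \ref{thm.wsu} remains true for all rates $r_i$ that are Lipschitz continuous on the simplex $\{u\in[0,1]^n:\sum_{i=1}^n u_i\le1\}$. The sign conditions of \cite[Sec.~4]{JuMa24} are not needed. Indeed, the reactions add to the integrand in \eqref{2.dE} the terms
$$
  r_i(u)\log\rho_i-r_i(\bar u)(\rho_i-1)
  =(r_i(u)-r_i(\bar u))\log\rho_i-r_i(\bar u)(\rho_i-1-\log\rho_i)
$$
for $i=0,\ldots,n$; see \cite{Fis17,JuMa24} for similar splittings. We have
$$
  0\le y-1-\log y\le(y-1)\log y\quad\mbox{for }y>0,
$$
the second inequality being equivalent to $\eta(y|1)\ge0$. By \eqref{2.bounds}, each additional term is thus bounded by $C|v||\log\rho_i|$. Since $\log\rho_i$ vanishes on $\Gamma_D$, the Poincar\'e and Young inequalities bound the integral of their sum over $\Omega$ by
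$$
  C\|v\|_{L^2(\Omega)}\|X\|_{L^2(\Omega)}
  \le\frac{\delta D_*}{4}\|X\|_{L^2(\Omega)}^2+C\|v\|_{L^2(\Omega)}^2.
$$
The first summand is absorbed by the negative term in \eqref{2.final}, and the proof ends as before.
\qed\end{remark}

\begin{remark}[Poisson equation]\rm
Equation \eqref{1.pf} enters the proof only through \eqref{2.psi}. Step 1 also gives this estimate for $\ell=0$, with potentials in $\Phi^D+L^2(0,T;H_D^1(\Omega))$ and test functions $\theta\in L^2(0,T;H_D^1(\Omega))$ in \eqref{1.weak2}. Hence, Theorem \ref{thm.wsu} holds as well when \eqref{1.mass} is coupled to the Poisson equation with mixed boundary conditions.
\qed\end{remark}

\begin{thebibliography}{99}

\bibitem{BSK11} M.~Bazant, B.~Storey, and A.~Kornyshev. Double layer in ionic liquids: overscreening versus crowding. {\em Phys. Rev. Lett.} 106 (2011), 046102.

\bibitem{Bik42} J.~Bikerman. Structure and capacity of electrical double layer. {\em Philos. Mag.} 33 (1942), 384--397.

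\bibitem{BRZ22} M.~Braukhoff, C.~Raithel, and N.~Zamponi. Partial H\"older regularity for solutions of a class of cross-diffusion systems with entropy structure. {\em J. Math. Pures Appl.} 166 (2022), 30--69.

\bibitem{Daf79} C.~Dafermos. The second law of thermodynamics and stability. {\em Arch. Ration. Mech. Anal.} 70 (1979), 167--179.

\bibitem{Fis17} J.~Fischer. Weak--strong uniqueness of solutions to entropy-dissipating reaction--diffusion equations. {\em Nonlinear Anal.} 159 (2017), 181--207.

\bibitem{GHJ26} N.~Geltner, M.~Heitzinger, and A.~J\"ungel. Improved weak--strong uniqueness for general cross-diffusion systems. Preprint, 2026. arXiv:2608.11982.

\bibitem{HeJu25} M.~Heitzinger and A.~J\"ungel. Weak--strong uniqueness for general cross-diffusion systems with volume filling. Preprint, 2025. arXiv:2509.25978.

\bibitem{HJT22} X.~Huo, A.~J\"ungel, and A.~Tzavaras. Weak--strong uniqueness for Maxwell--Stefan systems. {\em SIAM J. Math. Anal.} 54 (2022), 3215--3252.

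\bibitem{JuMa24} A.~J\"ungel and A.~Massimini. Analysis of a Poisson--Nernst--Planck--Fermi system for charge transport in ion channels. {\em J. Differential Equations} 395 (2024), 38--68. Statements and numbering are cited from arXiv:2305.15286.

\bibitem{LiEi20} J.-L.~Liu and B.~Eisenberg. Molecular mean-field theory of ionic solutions: a Poisson--Nernst--Planck--Bikerman model. {\em Entropy} 22 (2020), 550.

\end{thebibliography}

\end{document}
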